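# The 5n − 10 bound for adjacency-crossing graphs holds for all drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman and Keszegh proved that an $n$-vertex graph has at most $5n-10$ edges if it has a *simple* drawing in which no edge is crossed by two independent edges. They suggested that simplicity is unnecessary. We prove this, and obtain the tight bound $5(n-\chi)$ on every closed surface of Euler characteristic $\chi$. The same bound holds for a class of drawings containing both the fan-crossing and the 2-planar ones. We also show that the bound fails for non-homotopic multigraphs with loops, even in simple drawings.

## 1. Introduction

Graphs have no loops or parallel edges, except in Theorem 3. Two edges are *adjacent* if they share an endpoint, and *independent* otherwise. In a *drawing*, edges are simple arcs that pass through no vertex. They have finitely many common interior points, each a proper crossing of exactly two edges. A drawing is *simple* if adjacent edges do not cross and no two edges cross twice.

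A drawing is

- *adjacency-crossing* if no edge is crossed by two independent edges;
- *fan-crossing* if, for every edge $e$, the edges crossing $e$ have a common endpoint;
- *(weakly) fan-planar* if, in addition, these edges all cross $e$ from the same side when directed towards that endpoint.

### Previous results

All the following results concern the plane.

**Simple drawings.** Kaufmann and Ueckerdt [8] introduced fan-planarity, stated the bound $5n-10$, and gave matching constructions. Reductions between the variants are given in [4, 5], and a gap in the original upper-bound proof is described in [7]. Complete proofs were found independently by Ackerman and Keszegh [1] for adjacency-crossing drawings and by Kaufmann et al. [7] for fan-crossing drawings. For straight-line drawings, [1] gives $5n-11$.

**Arbitrary drawings.** Klemz, Knorr, Reddy and Schröder [9] showed that fan-planar drawings can be made simple, so $5n-10$ holds for them. Their proof uses the same-side condition. Without that condition, the best bounds I know of are $12n$ for fan-crossing drawings and $81n/4$ for adjacency-crossing drawings. These come from an argument of Pinchasi; see [2] and [6, Lemmas 5.1 and 5.2]. Ackerman and Keszegh [1, Section 3] consider it likely that $5n-10$ holds in both cases.

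**2-planar drawings.** Pach and Tóth [10] proved the bound $5n-10$ when every edge has at most two crossings.

### New results

**Theorem 1.** *Let a graph with $n\ge3$ vertices and $m$ edges be drawn, not necessarily simply, on a closed connected surface of Euler characteristic $\chi$. Suppose that the drawing satisfies one of the following conditions.*

- **(A)** *No edge is crossed by two independent edges.*
- **(B)** *For every edge with at least three crossings, the edges crossing it have a common endpoint.*

*Then $m\le5(n-\chi)$. In particular, $m\le5n-10$ in the plane. On every surface, equality is attained for infinitely many $n$ by drawings satisfying both conditions.*

Case (A) removes the simplicity assumption from the theorem of [1], and replaces $12n$ and $81n/4$ by the optimal bound. Case (B) is a common generalization of the fan-crossing and 2-planar bounds. It also strengthens the straight-line theorem of [1].

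**Corollary 2.** *A straight-line drawing on $n\ge3$ vertices has at most $5n-11$ edges if no edge with at least three crossings is crossed by two independent edges.*

Call a drawing of a multigraph on the sphere *non-homotopic* if every region bounded by a loop, by two parallel edges, or by two loops at one vertex has a vertex in its interior.

**Theorem 3.** *For every $n=4k+2\ge6$, some $n$-vertex multigraph with loops has $\frac{21}{4}(n-2)$ edges and a simple, non-homotopic, fan-crossing drawing on the sphere.*

Section 6 relates Theorem 3 to a conjecture of Kaufmann and Ueckerdt.

The proof of Theorem 1 uses the charges and wedges of [1]. This style of charging goes back to [3]; see also the Density Formula [7]. The new ingredients are a redrawing lemma in the spirit of [9] (Lemma 5), a treatment of three pairwise crossing edges, and a different discharging scheme. The proof does not make the drawing simple.

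## 2. A minimal counterexample

Fix the surface. Take a counterexample to the upper bound with the fewest vertices and, subject to this, the fewest crossings. Then $n\ge4$. Every vertex has degree at least $6$, since otherwise we could delete it.

Conditions (A) and (B) survive any redrawing in which no pair of edges crosses more often than before. Hence no such redrawing reduces the total number of crossings.

Call an edge *tame* if the edges crossing it are pairwise adjacent. Every edge with at least three crossings is tame, and under (A) every edge is tame. We use three elementary facts without comment:

- An edge adjacent to two distinct edges $uv,uv'$ contains $u$ or equals $vv'$.
- An edge adjacent to three distinct edges at $u$ contains $u$.
- An edge adjacent to all three edges of a triangle is one of them.

Crossings cut the edges into *segments*. A segment is *inner* if both its ends are crossings, and *outer* if exactly one is. A *cell* is a component of the complement of the drawing. Its boundary consists of *sides*, each being one side of a segment, and *corners*, at vertices or crossings. Sides and corners are counted with multiplicity.

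**Lemma 4.**

(a) *Consecutive crossings along an edge are with different edges.*

(b) *If a cell has a corner at a vertex $u$ and a side on an edge $g\ni u$, then this side lies on the first segment of $g$ from $u$.*

(c) *The first crossing of an edge from its endpoint $u$ is with an edge not containing $u$.*

(d) *Two distinct edges cannot have subarcs with the same two ends such that each subarc has exactly one crossing in its interior, both with the same third edge.*

*Proof.* (a) If both ends of an inner segment lie on $g$, shortcut $g$ along that segment. At least two crossings are replaced by at most one.

(b) Otherwise, replace the part of $g$ from $u$ to this side by an arc inside the cell.

(c) Both segments of the crossing edge at this crossing bound cells with a corner at $u$. They cannot both be its first segment from $u$, so (b) applies.

(d) Exchange the two subarcs. At least one of their ends is a crossing. Each such end becomes a touching point, which can be removed. ∎

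**Lemma 5.** *Suppose that every edge crossing $f$ contains $u$, and that some edge $e\ni u$ has its first crossing from $u$ with $f$. Then no edge crosses $f$ twice, and $f$ is independent of every crossed edge containing $u$.*

*Proof.* By Lemma 4(c), $u\notin f$. We show that every crossing on $f$ is the first crossing from $u$ of the other edge involved.

For each edge $g$ crossing $f$, erase the part of $g$ from $u$ to its last crossing with $f$, and call the rest its *tail*. Take a thin closed disc $N$, with $u$ on its boundary, around the erased first segment of $e$ and a subarc of $f$ containing all crossings of $f$. Apart from $u$, this disc meets the remaining drawing only in a chord lying on $f$ and in an initial piece of each tail.

Identify $N$ with a round disc in which this chord is straight. Replace the initial piece of each tail by the straight segment from $u$ to the point where the tail leaves $N$. These segments do not cross each other, and each crosses $f$ at most once. Thus no pair of edges crosses more often than before. By minimality, no erased part had a crossing in its interior. This proves the claim, and so no edge crosses $f$ twice.

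Let $a$ be an endpoint of $f$. The crossing of $f$ nearest to $a$ is joined to each of $a$ and $u$ by a single segment. Hence some cell has corners at both $a$ and $u$. If $ua$ is an edge, it can be redrawn in that cell, so it is uncrossed by minimality. ∎

Let $\xi(c)$ and $\nu(c)$ be the numbers of corners of a cell $c$ at crossings and at vertices. We name the following cells that are open discs. The charges in the table are defined in Section 3.

| name | $(\xi,\nu)$ | charge |
|---|---|---|
| 0-triangle | $(3,0)$ | $-5$ |
| 1-triangle | $(2,1)$ | $-2$ |
| 0-quad | $(4,0)$ | $0$ |
| 1-quad | $(3,1)$ | $3$ |
| pentagon | $(5,0)$ | $5$ |
| hexagon | $(6,0)$ | $10$ |

Cells of the first three types are *small*, and all other cells are *big*. A cell of none of the six types is *rich*.

The small cells are the only discs with $\xi+2\nu\le4$. Any other such disc would give a self-crossing, a loop, parallel edges, an isolated edge, or a violation of Lemma 4(a) or (c).

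**Lemma 6.** *Let $e,f,g$ be the edges bounding a 0-triangle. The three cells across its sides are big, and one of the following holds.*

- **(I)** *Each of these three cells has at least two vertex corners.*
- **(Δ)** *The edges are $uv,uw,vw$. Every edge crossing one of them contains the opposite vertex of the triangle $uvw$.*
- **(Y)** *The edges are $ux,uy,uz$. The edges crossing $ux$ are exactly $uy,uz,yz$, and symmetrically for $uy$ and $uz$.*

*In cases (Δ) and (Y), the only edge crossing two of $e,f,g$ is the third.*

*Proof.* Suppose that one of the edges, say $e$, is not tame. Then $e$ has just two crossings. Let $p$ be its endpoint beyond its crossing with $f$. The cell across the triangle's side on $f$ has a corner at $p$, an inner side on $f$, and a side on $g$. By Lemma 4(b), $p\notin f$. If $p\in g$, that side on $g$ ends at $p$, and then $e,g$ violate Lemma 4(d).

The same reasoning applies to the other endpoint of $e$. So $e$ is independent of $f$ and $g$, and therefore $f$ and $g$ are not tame either. Thus the three edges are pairwise independent and have two crossings each. This gives (I).

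Now suppose that all three edges are tame. Then they are pairwise adjacent, so they form a triangle or a star. A triangle gives (Δ). For a star $ux,uy,uz$, Lemma 4(c) gives an edge that crosses $ux$ and avoids $u$. This edge must be $yz$, and (Y) follows. The last assertion of the lemma is immediate from these descriptions.

Finally, in cases (Δ) and (Y), consider the cell across the side on $e$. It is not a 0-triangle or a 1-triangle, by Lemma 4(d). If it were a 0-quad, its opposite side would lie on an edge crossing $f$ and $g$. That edge would be $e$, contrary to Lemma 4(a). ∎

A side of a cell is a *T-side* if the cell across it is a 0-triangle.

## 3. Charges, wedges and forks

### Charges

Give each cell $c$ the charge
$$\mu(c)=5\xi(c)+8\nu(c)-20\chi(c),$$
where $\chi(c)$ is its Euler characteristic. This equals $1$ for a disc and is at most $0$ otherwise.

If the drawing has $X$ crossings, then $\sum\xi(c)=4X$ and $\sum\nu(c)=2m$. Euler's formula reads $\chi=(n+X)-(m+2X)+\sum\chi(c)$. Hence
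$$\sum_c\mu(c)=20(n-\chi)-4m. \tag{1}$$
We will redistribute the charge so that no cell is negative, which contradicts $m>5(n-\chi)$.

A rich cell with $i$ inner sides and $o$ outer sides satisfies
$$\mu(c)\ge 2i+o/2. \tag{2}$$
Indeed, $2\xi=2i+o$, so the difference between the two sides of (2) is $3i+2o+8\nu-20\chi(c)$. This is non-negative if $c$ is not a disc or if $\nu\ge3$. For the remaining rich discs it is non-negative because one of the following holds:

- $\nu=2$ and $o\ge2$;
- $\nu=1$, $o=2$ and $i\ge3$;
- $\nu=0$ and $i\ge7$.

### Wedges

Consider a 1-triangle with vertex $u$. Its outer sides lie on two distinct edges $e,e'$ at $u$. Leave the triangle through its inner side. Whenever the cell entered is a 0-quad, leave it through the opposite side. The $i$-th segment passed joins the $i$-th crossings of $e$ and $e'$ from $u$, so the process stops.

We call this strip the *wedge* with *apex* $u$, *bounded by* $e$ and $e'$. Its *length* is the number of segments passed. The cell where it ends is not a 1-triangle, since $e,e'$ are not parallel. It is not a 0-triangle, by Lemma 6. So it is big, and we call the side through which it is entered a *wedge side*.

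The process is reversible, so each wedge side belongs to exactly one wedge. The cell across a wedge side is a 0-quad or a 1-triangle. An inner side of a big cell is *plain* if it is neither a wedge side nor a T-side.

### Forks

A *fork* is an outer segment with a 1-triangle on each side. We use the following notation for a fork.

The fork is the first segment from $u$ of an edge $e=uv$. One of its two wedges is bounded by $e$ and $e'=uv'$ and has length $\ell$. The other is bounded by $e$ and $e''=uw$ and has length $r\le\ell$. The edges $e,e',e''$ are distinct, since $\deg u\ge3$.

Let $f_i$ be the edge met at the $i$-th crossing of $e$ from $u$, and let $s_i$ be the segment of $e$ after this crossing. Let $L_i$ and $R_i$ be the cells along $s_i$, with $L_i$ on the side of the first wedge. Thus $L_i$ is a 0-quad for $1\le i<\ell$, and the two wedges end in the big cells $L_\ell$ and $R_r$.

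The edge $f_1$ is crossed by $e,e',e''$, so every edge crossing it contains $u$. Lemma 5 gives:

> **(F)** No edge crosses $f_1$ twice, and $f_1$ is independent of every crossed edge containing $u$. In particular, $f_1$ avoids $u,v,v',w$.

The *exit* of the fork is the segment $s_j$ defined as follows. If $r<\ell$ and $R_r$ is a 1-quad, let $j$ be the least index greater than $r$ for which $L_j$ or $R_j$ is big. Otherwise let $j=r$. In both cases $j\le\ell$.

**Lemma 7.** *If $j>r$, then one of the following holds.*

(i) *$j=r+1$, and $R_j$ is big and has a corner at $w$. If $j<\ell$, then $R_j$ is rich.*

(ii) *$r=1$, the edge $e$ has exactly three crossings, $R_2$ is a 1-triangle, and $R_3$ has corners at $w$ and $v$. Either $j=\ell=3$, or $j=\ell=2$ and $L_2$ is rich.*

*Proof.* The 1-quad $R_r$ has its inner sides on $f_r$ and $e$. So its outer sides lie on $e''$ and $f_{r+1}$, and its vertex is $w$. Therefore $R_{r+1}$ has a corner at $w$, and it is big or a 1-triangle.

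*Suppose that $R_{r+1}$ is big.* Then $j=r+1$. If $j<\ell$ and $R_j$ is not rich, then $R_j$ is a 1-quad, with sides on $f_{r+1},e,f_{r+2}$ and an edge $h\ni w$. The edge $f_{r+2}$ has consecutive crossings with $e',e,h$, so it is tame. As $w\notin\{u,v,v'\}$, we get $h=uw=e''$. This forces $\deg w=2$, a contradiction. So (i) holds.

*Suppose that $R_{r+1}$ is a 1-triangle.* Then $e$ has at least three crossings and is tame. Write $f_1=ab$. The distinct edges $f_{r+1},f_{r+2}$ contain $w$ and are adjacent to $ab$, so we may assume that they are $wa,wb$, in this order. Hence the edges crossing $e$ are exactly $ab,wa,wb$. In particular (B) fails, so (A) holds.

Lemma 4(b), applied to $R_r$, gives $w\notin f_r$. Thus $f_r=ab$, and $r=1$ by (F).

The cell $R_3$ has a corner at $w$. A fourth crossing on $e$ would be with $wa$ or $wb$, by (F). By Lemma 4(b), applied to $R_3$, it would be the first crossing of that edge from $w$. But those first crossings are the second and third crossings on $e$. So $e$ has exactly three crossings, $R_3$ has a corner at $v$, and $j=\ell\in\{2,3\}$.

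Let $\ell=2$. The big cell $L_2$ has consecutive sides on $e',wa,e,wb$, and the middle two are inner. Since $e'$ and $wb$ are independent, $L_2$ is not a 1-quad, and by (A) it is not a pentagon.

Suppose that it is a hexagon, with sides on $e',wa,e,wb,h,k$. By (A), $k$ is adjacent to $ab$ and $wa$, which cross $e'$, and to $wb$, which crosses $h$. So $k\in\{ab,wa,wb\}$. The first option contradicts (F), and the other two contradict Lemma 4(a). Hence $L_2$ is rich. ∎

## 4. Discharging

Every payment is made by a big cell through one of its sides.

- **D1.** Each T-side pays $5/3$ to its 0-triangle.
- **D2.** Each wedge side pays $1$ to the 1-triangle of its wedge. Each outer side of a big cell pays $1/2$ to the cell across it, if that cell is a 1-triangle.
- **D3.** Each fork receives $1$ at its exit, and gives $1/2$ to each of its two 1-triangles. If the cells on both sides of the exit are big, each pays $1/2$. Otherwise the single big cell pays $1$, and we call its side on the exit *loaded*.
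- **D4.** A 1-quad with a T-side takes $1/6$ from the cell across the opposite side, which is outer.

A 0-triangle receives $5$. A 1-triangle receives $1$ from its wedge, and $1/2$ for each outer side by D2 or D3. So small cells end with charge $0$, provided that D4 takes charge only from big cells. We check this first.

**Lemma 8.** *A 1-quad has at most one T-side. If it has one, let $s$ be the segment on the opposite side. Then $s$ is not an exit, and the cell across $s$ is big and takes nothing across $s$.*

*Proof.* Let the 1-quad have vertex $y$ and sides on $f,e,g,k$, in this order. Here the sides on $f,k$ are outer and the T-side is on $e$, so $s$ lies on $k$.

By Lemma 4(b), $y$ lies in $f$ but not in $e$ or $g$. So the 0-triangle has type (Y), and we may write $e=ux$, $f=uy$, $g=uz$. The only edges at $y$ that cross $g$ are $uy$ and $xy$. Hence $k=xy$. This edge does not cross $e$, so the side on $g$ is not a T-side.

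Suppose that $s$ is the exit of a fork. By Lemma 7, a cell along an outer exit either has two vertex corners or is the end of a wedge of that fork. So $e$ and $k$ bound a wedge of the fork. The edge $f_1$ of the fork crosses $e$, so it is $uy$, $uz$ or $yz$. None of these is independent of both $e$ and $k$, contrary to (F).

The cell across $s$ has a corner at $y$. Suppose that it is a 1-triangle, or a 1-quad taking charge across $s$ by D4. In either case its other outer side lies on an edge at $y$ that crosses $g$. This edge must be $f$, which forces $\deg y=2$, a contradiction. ∎

**Lemma 9.** *The total payment through a side of a big cell is bounded as follows.*

| side | payment at most |
|---|---|
| outer side | $1/2$ |
| plain side | $1$ |
| unloaded wedge side | $1$ |
| T-side | $5/3$ |
| loaded wedge side | $2$ |

*If a cell that is not rich has a loaded side, then $j=r<\ell$ for the fork concerned. The cell is then $R_r$, and it is a pentagon or a hexagon.*

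*Proof.* A segment of $e=uv$ can be the exit of at most two forks, one at $u$ and one at $v$.

An outer segment can be the exit only of the fork at the far end of its edge. In that case $j=\ell$ and both its cells are big, by the definition of the exit and Lemma 7. Together with Lemma 8, this shows that an outer side makes at most one payment.

If an inner segment has big cells on both sides, then both sides are plain, and each pays at most $1/2+1/2$.

Now consider an exit with only one big cell, for a fork at $u$. By Lemma 7, either its small cell is the 0-quad $L_j$, or case (ii) holds with $j=2$. In particular, a T-side is never loaded.

This segment is not also the exit of a fork at $v$. In case (ii) there is no fork at $v$, since $R_3$ is big. Otherwise the 0-quad would lie in wedges along $e$ from both $u$ and $v$. Its side opposite the exit would then lie on a second edge $uv$. So a loaded side pays exactly $1$ under D3, and the table follows.

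The last assertion follows from Lemma 7 and the definition of the exit. ∎

It remains to show that every big cell ends with non-negative charge.

### Rich cells and 1-quads

Rich cells can make their payments by (2) and Lemma 9.

A 1-quad has charge $3$ and no loaded side. Without a T-side it pays at most $1+1+\frac12+\frac12=3$. With a T-side, Lemma 8 bounds its net payment by $\frac53+1+\frac12-\frac16=3$.

### Hexagons

A hexagon has charge $10$. Without a loaded side it pays at most $6\cdot\frac53=10$.

Suppose that it has a loaded side. In the fork notation it is $R_r$ with $r<\ell$, and its sides lie on $e'',f_r,e,f_{r+1},g,k$, in this order. The edge $f_{r+1}$ has consecutive crossings with $e',e,g$. Under (B) this gives $u\in g$. Under (A), $g$ is adjacent to $e$ and $e'$, and also to $e''$ because both cross $k$. So again $u\in g$.

We claim that the side on $f_{r+1}$ is plain. If it were a wedge side, the apex would be $v$. Then $g=uv=e$, contrary to Lemma 4(a). If it were a T-side, then $g$ would cross $e$, and $e$ would have at least three crossings. So $g$ would be adjacent to $f_1$, contrary to (F).

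Thus every loaded side of a hexagon lies between a wedge side and a plain side. Now consider the wedge side on $f_r$. If it is unloaded, it pays $1$. If it is loaded, it has a plain neighbour, which is not the side on $f_{r+1}$. In both cases two sides pay at most $1$ each, and the total is at most $1+1+4\cdot2=10$.

### Pentagons

**A pentagon has no loaded side.** Otherwise it is $R_r$ with $r<\ell$, and its sides lie on $e'',f_r,e,f_{r+1},g$. The edge $f_{r+1}$ has consecutive crossings with $e',e,g$, so it is tame. Hence $u\in g$ or $g=vv'$. In both cases $g$ is independent of $f_1$, by (F).

Both $g$ and $f_1$ cross $e''$, so $e''$ is not tame. Therefore (B) holds and $e''=uw$ has exactly two crossings. It follows that $r=1$ and that the first crossing of $e''$ from $w$ is with $g$. Applying (B) to $f_2$ gives $u\in g$.

Suppose that $g$ has only two crossings. Then $u$ is a corner of the cell across the pentagon's side on $f_2$, or of the cell across its side on $e''$. The first of these cells has a side on the segment $s_2$ of $e$. The second has an inner side on $e''$. Both possibilities contradict Lemma 4(b).

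So $g$ has at least three crossings. By (B), the edges crossing $g$ have a common endpoint, which is $u$ or $w$. By Lemma 4(c) it is not $u$. Lemma 5, applied to $w$ and $g$, now says that $g$ is independent of $uw$. This contradicts $u\in g$.

Consequently, a pentagon without a T-side pays at most $5$, which is its charge.

**Pentagons with a T-side.** Let the sides lie on $h,f,e,g,k$, in this order, with a T-side on $e$. These five edges are distinct by Lemma 4(a), so we name each side by its edge. The 0-triangle is bounded by $e,f,g$ and has type (Δ) or (Y).

There is no second T-side. If $f$ were one, then $h$ would cross $e$ and $f$. If $h$ were one, then $k$ would cross $f$ and $g$. Both contradict Lemma 6, and the sides $g,k$ are symmetric.

The pentagon has no vertex corner. By Lemma 7, it therefore pays a fork only if one of the fork's wedges ends in it. The payment is $1/2$, through a side next to that wedge side. A side pays two forks only if both its neighbours are wedge sides.

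*Type (Δ).* Write $e=uv$, $f=uw$, $g=vw$. Then $v\in h$ and $u\in k$. Wedges ending at the sides $f$ and $k$ would both have apex $v$, and would run along $h$ in opposite directions. So at most one of $f,k$ is a wedge side. Likewise, at most one of $g,h$ is a wedge side.

Thus there are at most two wedge sides, and none of $f,g,h,k$ has two wedge sides as neighbours. The pentagon pays at most $\frac53+1+1+\frac12+\frac12<5$.

*Type (Y).* Write $e=ux$, $f=uy$, $g=uz$. Then $h=xz$ and $k=xy$. Wedges ending at the sides $f$ and $g$ would both have apex $x$, and would run along $e$ in opposite directions. So there are at most three wedge sides.

Every wedge ending in this pentagon is bounded by two edges that span three of the vertices $u,x,y,z$. At least one of the two is $e$, $f$ or $g$. By Lemma 6, the first edge crossing the wedge has both endpoints in $\{u,x,y,z\}$, so it is adjacent to a bounding edge. By (F), the wedge belongs to no fork. Hence the pentagon pays at most $\frac53+3<5$.

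Every cell now has non-negative charge, so (1) gives $m\le5(n-\chi)$. This proves the upper bound in Theorem 1. ∎

## 5. Tightness and straight-line drawings

We use the dodecahedron with pentagrams, as in [8, 10].

Consider a disc bounded by a cycle of length $h\ge3$. Join a new central vertex to each boundary vertex by a path of length two. This divides the disc into pentagonal faces. Into each face insert a dodecahedron graph whose outer cycle is the boundary of that face. Finally, draw all five diagonals in every resulting face. Call this *filling* the disc.

Two faces of a dodecahedron are disjoint or share exactly one edge. So filling creates no parallel edges, and every new edge has a new endpoint. Each diagonal has exactly two crossings, and these are with two adjacent edges.

Suppose that filling adds $i$ vertices, and that there are $F$ faces and $E$ new edges before the diagonals are drawn. Then $E=i+F-1$ and $5F=2E+h$. So the total number of new edges is
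$$E+5F=5i+2h-5. \tag{3}$$

**Tightness in Theorem 1.** Take any simplicial triangulation of the surface, with $n_0$ vertices. It has $3(n_0-\chi)$ edges and $2(n_0-\chi)$ faces. Fill every face. The resulting drawing satisfies (A) and (B). If it has $n$ vertices, then by (3) its number of edges is
$$3(n_0-\chi)+5(n-n_0)+2(n_0-\chi)=5(n-\chi).$$
This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Pairwise adjacent edges form a star or a triangle, and a line segment cannot cross all three sides of a triangle. So the drawing satisfies (B).

If all vertices are collinear, then $m\le n-1\le5n-11$. Otherwise, let $h\ge3$ vertices lie on the boundary of the convex hull. Add the missing edges of this boundary cycle, and fill the disc outside it on the sphere. Theorem 1 and (3) give
$$m+5i+2h-5\le5(n+i)-10.$$
Hence $m\le5n-2h-5\le5n-11$. ∎

## 6. Multigraphs

**Proof of Theorem 3.** Take a convex hexagon with vertices $u,a,x,y,q,p$. Mark four further points $\alpha,\beta,\gamma,\delta$ on its boundary, so that the cyclic order is
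$$u,\ a,\ x,\ \alpha,\ y,\ \beta,\ \gamma,\ q,\ \delta,\ p.$$
Draw the straight segments from $u$ to $x,y,\gamma,q,\delta$, and from $a$ to $\alpha,y,\beta,q,p$. Glue two copies of this hexagon along their boundaries to form a sphere. On the six vertices we take the following 21 edges:

- the five boundary edges $pu,ua,ax,xy,qp$;
- two copies of each of $ux,uy,uq,ay,aq,ap$;
- two loops at $u$, through $\gamma$ and $\delta$, and two loops at $a$, through $\alpha$ and $\beta$.

*The drawing is simple.* Within one hexagon, segments $uz$ and $az'$ cross exactly when $z$ strictly precedes $z'$ in the list $x,\alpha,y,\beta,\gamma,q,\delta,p$. The only other crossings are at $\alpha$ and $\delta$. So crossing edges are independent, and no two loops cross. Every edge other than a loop lies in a single hexagon, so no two edges cross twice.

*The drawing is fan-crossing.* The edges $xy$ and $qp$ are crossed once each. The loop through $\alpha$ is crossed only by $xy$ and the two edges $ux$. The loop through $\delta$ is crossed only by $qp$ and the two edges $ap$. Every other edge at $u$ is crossed only by edges at $a$, and vice versa.

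*The drawing is non-homotopic.* Each doubled diagonal and each loop has vertices on both sides. The two loops at $u$ have $q$ between them, and the two loops at $a$ have $y$ between them.

Now cut the sphere open along the uncrossed edge $ua$. Glue $k$ copies of the resulting disc cyclically along the copies of $ua$, so that all of them share $u$ and $a$. This gives a drawing on the sphere with $4k+2$ vertices and $21k$ edges. Edges from different discs do not cross, and the drawing is still non-homotopic. ∎

**Remark.** Kaufmann and Ueckerdt [8] conjectured that $5n-10$ remains valid for simple fan-planar drawings with non-homotopic parallel edges and non-trivial loops; see also [1, Section 3].

To apply the same-side condition to a crossing loop, one must choose a direction along the loop. In our drawings, follow each crossing edge to the common endpoint inside the hexagon containing the crossing. Then all edges crossing a given edge cross it from the same side. So the conjecture is false for weakly fan-planar drawings when a loop may be followed in either direction. Its fan-crossing and adjacency-crossing versions are false without any such convention. The construction uses crossed loops, and I do not settle the case of parallel edges without loops.
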